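# Hyperbolicity of free splitting and free factor complexes by shortening loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Handel and Mosher that the free splitting complex and the free factor complex of a group, relative to a free factor system, are hyperbolic. Instead of verifying the Masur–Minsky axioms, we prove a linear isoperimetric inequality directly, using three lemmas about Stallings folds.

## 1. Introduction

Let $\Gamma=A_1*\cdots*A_k*F_r$, where the $A_j$ are arbitrary nontrivial groups and $F_r$ is free of finite rank $r$. The set of conjugacy classes $\mathcal A=\{[A_1],\dots,[A_k]\}$ is called a *free factor system*. Put $n=k+r$. As in [HM2], we assume that $\Gamma$ is freely decomposable and that $\mathcal A\neq\{[\Gamma]\}$. Equivalently, $n\ge 2$.

A *free splitting* is a minimal action of $\Gamma$ on a simplicial tree, not a point, with finitely many edge orbits and trivial edge stabilizers, in which each $A_j$ fixes a vertex. A *collapse map* shrinks each component of an invariant subforest to a point, possibly after subdivision. The *free splitting complex* $\mathcal{FS}=\mathcal{FS}(\Gamma;\mathcal A)$ is the realization of the poset of free splittings, taken up to equivariant homeomorphism and ordered by collapse.

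For free factor systems, $\mathcal B\sqsubset\mathcal B'$ means that each group in $\mathcal B$ is conjugate into a group in $\mathcal B'$. The complex $\mathcal{FF}=\mathcal{FF}(\Gamma;\mathcal A)$ is the realization of the poset of free factor systems strictly between $\mathcal A$ and $\{[\Gamma]\}$. In both complexes, $d$ denotes distance in the 1-skeleton.

We prove Theorems 1.3 and 1.4 of Handel and Mosher [HM2] in full generality.

**Theorem A.** *$\mathcal{FS}$ is nonempty, connected and hyperbolic, with a constant depending only on $n$.*

**Theorem B.** *If $\mathcal A$ is nonexceptional, that is, if $2r+k\ge4$, then $\mathcal{FF}$ is nonempty, connected and hyperbolic, with a constant depending only on $n$.*

### Earlier proofs

For $\mathcal A=\emptyset$, Theorem B is due to Bestvina and Feighn [BF2] and Theorem A to Handel and Mosher [HM1]. Kapovich and Rafi [KR] showed how to pass from $\mathcal{FS}$ to $\mathcal{FF}$.

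The simplest earlier proofs of Theorem A that I know are those of Hilion and Horbez [HH], by sphere surgery, and of Bestvina and Feighn [BF3, Appendix], by folding. Both treat $\mathcal A=\emptyset$. Horbez [Ho, Appendix] sketches the extension of the second to countable free products. The general case is proved in [HM2]; see also the overview [HM3].

All these proofs of Theorem A verify the axioms of Masur and Minsky [MM]. They construct a projection onto each fold or surgery path, and show that it is a coarse retraction, is coarsely Lipschitz, and is strongly contracting.

### What is new

An *$L$-move* on an edge loop replaces a subpath of length at most $L$ by a path of length at most $L$ with the same endpoints. We prove the following directly.

**Theorem C.** *Every edge loop of length $N$ in $\mathcal{FS}$ can be reduced to a constant loop by at most $2N+1$ $L$-moves, where $L=64n+12$.*

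Hyperbolicity then follows from a textbook result.

**Gromov's criterion** ([G]; [BH, Theorem III.H.2.9]). *Let $X$ be a connected graph, not necessarily locally finite. If every edge loop of length $N$ can be reduced to a constant loop by at most $CN$ $L$-moves, then $X$ is hyperbolic, with a constant depending only on $C$ and $L$.*

The idea is to unfold all the splittings of a loop at once (Lemma 2), and to stop as soon as two neighbours acquire parallel edges. We then merge those two neighbours, which shortens the loop, and repeat. A pair of neighbours travels only a bounded distance before it acquires parallel edges, however many rounds of unfolding it takes part in (Lemma 1). So each merger costs a single move (Lemma 3).

Two ingredients adapt earlier ideas. Lemma 1 is a form of the blue–red complexity argument of [HM1, HM2], which corresponds to the "common descendants" of [HH]. Lemma 2 is a form of the combing in those papers, which is related to Hatcher's flow [Ha]. Both are proved here from scratch. The shortening argument is new, as is the one-step construction of the combing with base points on axes.

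The proof needs no projections, gate conditions, free splitting units, "big diagrams", hanging trees or normal forms for spheres. Apart from Gromov's criterion, Theorem A uses only the standard facts in Section 2. Theorem B also uses the Morse lemma and the general criterion of [KR]. We neither use nor reprove the further result of [HM2] that fold paths are quasigeodesics.

## 2. Standard facts about trees

A *tree* will mean a simplicial $\Gamma$-tree with finitely many edge orbits, trivial edge stabilizers and no global fixed point, in which each $A_j$ fixes a vertex. Thus free splittings are the minimal trees. All maps are equivariant, and $\Gamma_v$ is the stabilizer of $v$. We use Bass–Serre theory [Se] freely.

A *one-edge splitting* is a free splitting with one orbit of edges. All its vertex stabilizers are nontrivial, so equivariantly homeomorphic one-edge splittings are simplicially isomorphic.

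**(F1) Cores.** Every tree has a unique minimal subtree, its *core*, which has no vertex of valence one. A tree stands for the vertex of $\mathcal{FS}$ given by its core. A collapse map of trees restricts to a collapse map of their cores, so it moves distance at most $1$.

**(F2) Axes.** In a tree $S$, an element $a\ne1$ has either a unique fixed vertex or an axis. Call this set $C_S(a)$. A collapse map $J\to S$ sends $C_J(a)$ onto $C_S(a)$, since the image of an axis is an axis or a fixed point.

**(F3) Counting vertices.** Let $S$ be a free splitting, and let $b$ be the first Betti number of $S/\Gamma$. Suppose $S/\Gamma$ has $p$ vertices with nontrivial group and $q$ other vertices of valence at least three. Then
$$b\le n,\qquad p+q\le 2n-2 .$$
Indeed, kill the at most $k$ vertex groups that contain a conjugate of some $A_j$. The quotient of $\Gamma$ is generated by $r$ elements and is a free product of at least $p-k+b$ nontrivial groups. Grushko's theorem gives $p+b\le n$. Also $q-p\le\sum_v(\operatorname{val}(v)-2)=2b-2$, where the sum is over the vertices of $S/\Gamma$.

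**(F4) Blowing up.** For every free splitting $U$ there is a simplicial collapse map $\rho\colon T\to U$, where $T$ is a tree whose nontrivial vertex stabilizers are the conjugates of the $A_j$.

Indeed, by the Kurosh subgroup theorem and uniqueness of fixed points, each vertex group of $U$ is a free product of a free group and conjugates of some $A_j$. Substitute these decompositions into the graph of groups $U/\Gamma$. The result is finite: each $A_j$ occurs exactly once, and killing the $A_j$ shows that the free parts have total rank at most $r$.

**(F5) Folds** [St, BF1]. A *morphism* is a simplicial map that sends edges to edges. Suppose a morphism of trees $J\to K$ identifies distinct edges $[u,w]$ and $[u,w']$. They lie in different orbits, because $K$ has trivial edge stabilizers. The corresponding *fold* identifies $\gamma[u,w]$ with $\gamma[u,w']$ for all $\gamma\in\Gamma$. The quotient is a tree with one edge orbit fewer, and it has an induced morphism to $K$. A morphism that admits no fold is injective. So every morphism onto a free splitting is a finite composition of folds.

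## 3. Two-coloured trees

A tree is *two-coloured* if its edges are invariantly coloured with two colours, say blue and red, both of which occur in its core. Its two *sides* are the trees obtained by collapsing all edges of one colour. Morphisms of two-coloured trees are required to preserve colours.

A blue fold does not change the side obtained by collapsing the blue edges, and likewise for red. Hence:

$$\text{any sequence of folds of a single colour moves distance at most }2.\tag{1}$$

**Connectivity.** The given decomposition of $\Gamma$ yields a free splitting, so $\mathcal{FS}$ is nonempty. Fix a tree $T$ as in (F4). Given a free splitting $S$, subdivide it and two-colour it. Map the vertices of $T$ equivariantly to vertices of $S$, and the edges to geodesics. After collapsing and subdividing edges of $T$, this map becomes a morphism $T'\to S$. Pull the colouring back to $T'$. By (F5) and (1), $d(T,S)$ is finite. So $\mathcal{FS}$ is connected.

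A vertex is *mixed* if it meets edges of both colours. A two-coloured free splitting is *reducible* if it has a mixed vertex of valence two. The two edges at such a vertex are the halves of one subdivided edge. Keeping only the orbit of one half, or only the orbit of the other, gives the same one-edge splitting. Hence:

$$\text{the two sides of a reducible splitting have a common one-edge collapse.}\tag{2}$$

**Lemma 1.** *Let $J\to K$ be a morphism of two-coloured free splittings. If $J$ is not reducible, then $d(J,K)\le 8n-2$.*

*Proof.* Call a vertex of a two-coloured tree *special* if it is mixed or has nontrivial stabilizer. Put $c=2b+s$, where $b$ is the first Betti number of the quotient graph and $s$ is the number of orbits of special vertices. Always $c\geq1$. Since $J$ is not reducible, (F3) gives $c(J)\le 4n-2$.

Consider a fold of edges $[u,w]$ and $[u,w']$, say red ones. Vertices outside the orbits of $w$ and $w'$ keep their stabilizers and colours. There are three cases.

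- The vertices $w,w'$ lie in the same orbit. Then $b$ drops by one and $s$ rises by at most one, so $c$ drops.
- They lie in different orbits and both are special. Then $b$ is unchanged and $s$ drops, so $c$ drops.
- They lie in different orbits and one of them, say $w'$, is not special. Since $\Gamma_{w'}$ is trivial, the fold just moves each $\gamma w'$ to $\gamma w$, and it is injective on the vertices outside the orbit of $w'$. As $w'$ meets only red edges, $c$ is unchanged and disjoint blue edges stay disjoint. So no new blue fold becomes available.

Now factor $J\to K$ in rounds. Do blue folds until none is available, then red folds until none is available, and continue alternately until $K$ is reached.

At the start of any round after the first, no fold of the previous round's colour is available. If $c$ does not drop during the round, this is still true at its end, so that round is the last. Thus $c$ drops in every round except possibly the first and the last. There are therefore at most $c(J)+1\le4n-1$ rounds. By (1), each moves distance at most $2$. ∎

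## 4. Combing a chain

A *chain* of length $N$ is a diagram of free splittings
$$S_0\leftarrow J_1\to S_1\leftarrow J_2\to\cdots\leftarrow J_N\to S_N$$
in which each $J_i$ is two-coloured and the arrows are the collapses onto its two sides. Its *ends* are $S_0$ and $S_N$. We name the colours of $J_i$ by $i-1$ and $i$, so that the edges of colour $i$, in $J_i$ or in $J_{i+1}$, are identified with the edges of $S_i$.

An edge path $X_0,\dots,X_N$ in $\mathcal{FS}$ gives a chain as follows. Choose a one-edge collapse $S_i$ of each $X_i$. Each of $S_{i-1}$ and $S_i$ is obtained from the larger of $X_{i-1},X_i$ by keeping only the orbit of a small arc. Shrink the two arcs until their orbits are disjoint. Keeping both orbits gives $J_i$.

In this section and the next, $U$ is a free splitting all of whose vertex stabilizers are nontrivial. Let $Y_U$ be the set of free splittings in which each of these stabilizers fixes a vertex. An equation $S_i=U$ means a simplicial isomorphism.

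**Lemma 2.** *For every chain $(S_i,J_i)$ of length $N\geq1$ there are chains $(S_i^t,J_i^t)$ of length $N$, for $t=0,\dots,m$, of which the last is the given chain, such that for all $i$ and $t$:*

- **(a)** *there is a morphism $J_i^t\to J_i$, and $d(J_i^t,J_i^{t+1})\le2$ if $t<m$;*
- **(b)** *$d(J_i^0,U)\le2$;*
- **(c)** *if $S_i\in Y_U$ then $S_i^t\in Y_U$, and if $S_i=U$ then $S_i^t=U$.*

*Proof.* Take $\rho\colon T\to U$ as in (F4).

*Step 1: write the whole chain on $T$.* In each orbit of vertices of $T$ pick a vertex $v$. Pick $a_v\neq1$ fixing $\rho(v)$, with $a_v\in\Gamma_v$ if $\Gamma_v\ne1$. Using (F2) and working from left to right along the chain, choose vertices
$$f_i(v)\in C_{S_i}(a_v),\qquad g_i(v)\in C_{J_i}(a_v)$$
such that $g_i(v)$ collapses to $f_{i-1}(v)$ and to $f_i(v)$. If $\Gamma_v\neq1$, then $\Gamma_v$ fixes a vertex in every tree, and that vertex must be the fixed point of $a_v$. So these choices extend to equivariant maps $f_i,g_i$ on the vertex set of $T$.

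In each orbit of edges of $T$ pick an edge $[v,w]$. Let $W_i$ be the sequence of oriented edges along the geodesic $[g_i(v),g_i(w)]$. The sequences $W_i$ and $W_{i+1}$ have the same subsequence of colour $i$, namely the geodesic $[f_i(v),f_i(w)]$. So there is a single sequence $W$ whose subsequence in the colours $i-1,i$ is $W_i$ for every $i$: start with $W_1$, insert the letters of colour $2$, then those of colour $3$, and so on.

Subdivide $[v,w]$ into edges labelled and coloured by the letters of $W$, leaving it uncoloured if $W$ is empty. Extend equivariantly. Now $g_i$ extends to a simplicial map $T\to J_i$ that sends edges of colours $i-1,i$ to their labels and collapses all other edges.

*Step 2: identify edges, nearest first.* A *pair* consists of two distinct edges of $T$ of the same colour that have the same oriented label when oriented towards each other. Its *gap* is the segment between them, possibly a point. Each label occurs at most once in each orbit of edges of $T$, because the $S_i$ have trivial edge stabilizers. So there are finitely many orbits of pairs. List them as $P_1,\dots,P_m$ in order of nondecreasing gap length.

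Form a graph $J_i^t$ from $T$ by collapsing all edges not of colour $i-1$ or $i$, and then identifying the two edges of each pair of those colours in $P_1\cup\dots\cup P_t$. Form $S_i^t$ in the same way, using the colour $i$ alone. The map $g_i$ induces a morphism $J_i^t\to J_i$. We claim:

> $(*)$ Let $u,u'$ be vertices of $T$ with $g_i(u)=g_i(u')$. If every pair contained in $[u,u']$ belongs to $P_1\cup\dots\cup P_t$, then $u$ and $u'$ have the same image in $J_i^t$.

Indeed, the labels of colours $i-1,i$ along $[u,u']$ spell a closed path in the tree $J_i$. This path reduces to a point by successively cancelling backtracks $e\bar e$. Two edges that cancel form a pair contained in $[u,u']$. So the same cancellations can be made in $J_i^t$, which proves $(*)$.

Now take a pair in $P_t$ of colour $i-1$ or $i$, with gap $[u,u']$. Then $g_i(u)=g_i(u')$, and every pair contained in $[u,u']$ has a shorter gap. By $(*)$, the vertices $u,u'$ are already identified in $J_i^{t-1}$. So $J_i^{t-1}\to J_i^t$ is a fold or an isomorphism. Pairs of other colours do not affect $J_i^{t-1}$.

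Since $J_i^0$ is a collapse of $T$ that maps to $J_i$, it follows that every $J_i^t$ is a two-coloured tree. Its sides are $S_{i-1}^t$ and $S_i^t$, by induction on $t$: a fold of one colour makes the corresponding identification in one side and leaves the other side unchanged. By $(*)$, the morphism $J_i^m\to J_i$ is injective. It is therefore an isomorphism, since $J_i$ is minimal.

*Step 3: conclusion.* The cores of these trees form the required chains, by (F1). Property (a) follows from Step 2 and (1). Property (b) holds because $J_i^0$ and $U$ are both collapses of $T$.

For (c), let $S_i\in Y_U$. By the choice of the elements $a_v$, the map $f_i$ sends each original vertex $v$ of $T$ to the unique fixed point of $\Gamma_{\rho(v)}$. So for each vertex $x$ of $U$, the subtree $\rho^{-1}(x)$ contains no edge of colour $i$. Its image in $S_i^t$ is then a point fixed by $\Gamma_x$. The nearest point of the core is fixed too, so $S_i^t\in Y_U$.

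If $S_i=U$, the same description shows that $f_i=\rho$ on the original vertices. So each edge of $S_i$ labels exactly one edge of $T$. There are then no pairs of colour $i$, and $S_i^t$ does not depend on $t$. ∎

## 5. Shortening, and the proofs of Theorems A and C

Put $R=16n+3$. An *$R$-path* is a sequence of vertices of $\mathcal{FS}$ in which consecutive terms are at distance at most $R$.

A *shadowed chain* is a chain together with two-coloured free splittings $K_1,\dots,K_N$, its *shadows*, such that for each $i$
$$\text{there is a morphism } J_i\to K_i,\qquad\text{and}\qquad d(J_i,K_i)\le 8n .$$
Any chain is shadowed by taking $K_i=J_i$. Since $d(J_i,J_{i+1})\le2$, the sequence $S_0,K_1,\dots,K_N,S_N$ is always an $R$-path. The purpose of the shadows is that they stay still while the chain unfolds.

**Lemma 3.** *For every shadowed chain of length $N\ge1$, one of the following holds.*

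- **(i)** *Every $K_i$ is within distance $8n$ of $U$.*
- **(ii)** *There is a shadowed chain of length $N-1$ whose shadows are obtained from $K_1,\dots,K_N$ by deleting one term and changing only the terms adjacent to it. Each end of the chain moves distance at most $R$. An end in $Y_U$ stays in $Y_U$. If $U$ is a one-edge splitting, an end equal to $U$ stays equal to $U$.*

*Proof.* Apply Lemma 2. By composition, each $J_i^t$ has a morphism to $K_i$. If no $J_i^t$ is reducible, then Lemma 1 and (b) give
$$d(K_i,U)\le d(K_i,J_i^0)+2\le8n,$$
which is (i).

Otherwise let $t$ be the largest index for which some $J_j^t$ is reducible. Then
$$d(J_i^t,K_i)\le 8n\quad\text{for all } i. \tag{3}$$
For $t=m$ this is the hypothesis. For $t<m$ it follows from (a) and Lemma 1, because $J_i^{t+1}$ is not reducible. So the chain $(S_i^t,J_i^t)$ is shadowed by the same $K_i$.

By (2), $S_{j-1}^t$ and $S_j^t$ collapse to a common one-edge splitting $S$. Replace $S_{j-1}^t\leftarrow J_j^t\to S_j^t$ by $S$, and collapse the corresponding edges in $J_{j-1}^t$ and $J_{j+1}^t$, where these exist. This gives a chain of length $N-1$. Let the altered $J_{j\pm1}^t$ be their own shadows, delete $K_j$, and keep the other shadows.

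By (3), $d(J_i,J_i^t)\le16n$. So each end moves at most $16n+2$ in passing to the $t$-th chain, and at most $1$ more if it is replaced by $S$. The remaining assertions follow from (c), because $Y_U$ is closed under collapse and a one-edge splitting is its own only one-edge collapse. ∎

**Proof of Theorem C.** Regard a closed $R$-path as an edge loop by joining consecutive terms by geodesics. Replacing at most three consecutive terms by at most three others, so that the result is again an $R$-path, is then a $4R$-move. Note that $4R=64n+12$.

Let $X_0,\dots,X_N=X_0$ be an edge loop. Form a chain from it as in Section 4, choosing $S_0=S_N$. Let $U$ be this one-edge splitting, and take $K_i=J_i$. Replace each $X_i$ by $K_i$ in turn, and insert $U$. These $N+1$ moves give the closed $R$-path
$$U,K_1,\dots,K_N,U .$$

Apply Lemma 3 repeatedly. Each time (ii) holds, the ends remain equal to $U$, and one move reduces the number of shadows by one. If (i) ever holds, delete the remaining shadows from left to right, at the cost of one move each. After $N$ such moves in all, the loop is constant. ∎

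**Proof of Theorem A.** The complex is nonempty and connected by Section 3. It is hyperbolic, with a constant depending only on $n$, by Theorem C and Gromov's criterion. ∎

## 6. The free factor complex

In this section all bounds depend only on $n$.

**Lemma 4.** *The sets $Y_U$ are uniformly quasiconvex in $\mathcal{FS}$.*

*Proof.* Let $X,X'\in Y_U$ be at distance $N$. A geodesic between them gives a chain of length $N$. Its ends are collapses of $X$ and $X'$, so they lie in $Y_U$. Apply Lemma 3 repeatedly. Each use of (ii) moves the two ends by at most $R$ within $Y_U$. Eventually either the chain has length zero and its ends coincide, or (i) holds and both ends are within $R$ of $U\in Y_U$. So $X$ and $X'$ are joined by an $R$-path in $Y_U$ with at most $2N+2$ steps.

This applies to any two points of $Y_U$. Hence an $R$-path $y_0,\dots,y_l$ in $Y_U$ from $X$ to $X'$ with the fewest steps satisfies
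$$\tfrac12|i-j|-1\le d(y_i,y_j)\le R\,|i-j| .$$
It is thus a uniform quasigeodesic. By Theorem A and the Morse lemma [BH, Theorem III.H.1.7], every geodesic from $X$ to $X'$ stays within bounded distance of it. ∎

Now assume $2r+k\geq4$. For a free splitting $S$, let $E(S)$ be the free factor system formed by its nontrivial vertex stabilizers. Then $\mathcal A\sqsubset E(S)\ne\{[\Gamma]\}$. If $E(S)=\mathcal A$, then $(p,b)=(k,r)$ in the notation of (F3). A one-edge splitting has $2b+p\le3$, so for it $E(S)$ is a vertex of $\mathcal{FF}$.

**Lemma 5.** *If $S,S'$ are one-edge collapses of the same free splitting, then $d(E(S),E(S'))\le4$.*

*Proof.* As in Section 4, $S$ and $S'$ are the sides of a splitting $J$ with two edge orbits. If $E(J)\ne\mathcal A$, then $E(S)\sqsupset E(J)\sqsubset E(S')$ is a path in $\mathcal{FF}$. Otherwise $J/\Gamma$ has Betti number $r$, so it has $3-r$ vertices, and $3-r\ge k$. Since $2r+k\ge4$, two cases remain. We omit the brackets for conjugacy classes.

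*Case $r=2$, $k\le1$.* Here $J/\Gamma$ is a rose. We can write $\Gamma=A*\langle x\rangle*\langle y\rangle$, omitting $A$ if $k=0$, so that the two systems are the ends of the path
$$\{A*\langle x\rangle\}\sqsupset\{A,\langle x\rangle\}\sqsubset\{A,\langle x\rangle,\langle y\rangle\}\sqsupset\{A,\langle y\rangle\}\sqsubset\{A*\langle y\rangle\}.$$

*Case $r=1$, $k=2$.* Here $J/\Gamma$ is a bigon or an edge with a loop attached. We can write $\Gamma=A*B*\langle x\rangle$, with $\mathcal A=\{A,B\}$, so that each of the two systems is either $\{A*\langle x\rangle,B\}$ or $\{A*B'\}$ with $B'\in\{B,xBx^{-1}\}$. A system of the first kind is adjacent to $\{A,B,\langle x\rangle\}$. One of the second kind is joined to it through $\{A*B',\langle x\rangle\}$. ∎

We use the following general result about graphs.

**Kapovich–Rafi criterion** [KR, Proposition 2.5]. *Let $X,Z$ be connected graphs, with $X$ $\delta$-hyperbolic, and let $\pi$ be a $\lambda$-Lipschitz surjection from the vertices of $X$ to those of $Z$. Suppose that whenever $d(\pi(x),\pi(x'))\le1$, the image of every geodesic from $x$ to $x'$ has diameter at most $M$. Then $Z$ is hyperbolic, with a constant depending only on $\delta,\lambda,M$.*

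**Proof of Theorem B.** Put $\pi(S)=E(S)$ if $E(S)\ne\mathcal A$. Otherwise put $\pi(S)=E(S')$ for some one-edge collapse $S'$ of $S$. By Lemma 5, $d(\pi(S),E(S''))\le4$ for every one-edge collapse $S''$ of $S$. Adjacent vertices of $\mathcal{FS}$ have a common one-edge collapse, so $\pi$ is $8$-Lipschitz.

Every vertex $\mathcal B$ of $\mathcal{FF}$ equals $E(U)$ for a free splitting $U$ with all vertex stabilizers nontrivial. To build $U/\Gamma$, take one vertex for each group of $\mathcal B$, join these vertices by a tree, and add loops for the free part. So $\pi$ is onto, and $\mathcal{FF}$ is nonempty and connected.

Suppose $d(\pi(S),\pi(S'))\le1$, say $\mathcal B=\pi(S)\sqsubset\pi(S')$, and write $\mathcal B=E(U)$ as above. By the definition of $\pi$, both $S$ and $S'$ are within distance $1$ of $Y_U$. By Lemma 4 and Theorem A, every geodesic between them stays within bounded distance of $Y_U$.

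For $X\in Y_U$ we have $\mathcal B\sqsubset E(X)$, so $\pi(X)=E(X)$ is within distance $1$ of $\mathcal B$. Since $\pi$ is Lipschitz, the image of the geodesic has bounded diameter. The Kapovich–Rafi criterion now shows that $\mathcal{FF}$ is hyperbolic. ∎
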